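\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\1{\mathbf 1}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\fX{\mathfrak X}
\def\PG{{\rm PG}}
\def\PGL{{\rm PGL}}
\def\GL{{\rm GL}}
\def\PSp{{\rm PSp}}
\def\Tr{{\rm Tr}}
\def\Fq{\mathbb F_q}
\def\Fqt{\mathbb F_{q^2}}
\def\<{\langle}
\def\>{\rangle}

\title{On the association schemes with the\\ Hollmann-Xiang parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monzillo and Siciliano proved that the primitive $Q$-polynomial 3-class schemes of Hollmann-Xiang and of Penttila-Williford are isomorphic. We study all schemes with these parameters, for an arbitrary integer $q\ge3$. Each of them comes from a relative hemisystem of a generalized quadrangle, and determines both the quadrangle and the hemisystem. Hence $q$ is a power of $2$. The quadrangle is classical, unless $\PG(3,q)$ has an ovoid of a new kind. The scheme is unique if and only if $q=4$. Every flock of a quadratic cone in $\PG(3,q)$, $q$ even, yields schemes with these parameters, and inequivalent flocks yield non-isomorphic schemes. Along the way we characterize the Penttila-Williford 4-class schemes by their parameters alone.
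\end{abstract}

{\it Keywords: Association scheme, Generalized quadrangle, Relative hemisystem, Flock}

{\it Math. Subj. Class.: 05E30, 51E12, 51E20}

\section{Introduction}

Consider a symmetric association scheme with adjacency matrices $A_0,\ldots,A_d$ and primitive idempotents $E_0,\ldots,E_d$. Its {\em first eigenmatrix} $P$ is given by $A_j=\sum_iP_{ij}E_i$, and knowing $P$ is the same as knowing the intersection numbers. An {\em isomorphism} of schemes is a bijection of the vertex sets which takes relations to relations. For an integer $q\ge3$, we say that a 3-class scheme has {\em type} $P_q$ if its first eigenmatrix is
\[
P_q=\begin{pmatrix}
1 & (q-2)(q^2+1)/2 & q(q^2+1)/2 & q(q-2)(q^2+1)/2\\
1 & -(q-1)(q-2)/2 & -q(q-1)/2 & q(q-2)\\
1 & -(q^2-q+2)/2 & q(q+1)/2 & -q\\
1 & q-1 & 0 & -q
\end{pmatrix}.
\]

For $q$ a power of $2$, Hollmann and Xiang \cite{hx} obtained a scheme of type $P_q$ from the action of $\PGL(2,q^2)$ on a conic. Penttila and Williford \cite{pw} showed that each relative hemisystem of $H(3,q^2)$ gives a scheme of this type, and they constructed one such hemisystem for each $q$. These schemes are primitive and $Q$-polynomial, but not $P$-polynomial. Monzillo and Siciliano \cite{ms1} proved that the two particular schemes of \cite{hx} and \cite{pw} are isomorphic.

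Further relative hemisystems are known. Cossidente \cite{c1,c2} found two infinite families by perturbing the one in \cite{pw}, and Cossidente and Pavese \cite{cp} found an example for $q=8$. Bamberg, Lee and Swartz \cite{bls} unified the infinite families, and classified the relative hemisystems of $H(3,16)$ by computer. In the opposite direction, Monzillo and Siciliano \cite{ms2} reconstructed a generalized quadrangle from a scheme with the parameters of the related 4-class scheme of \cite{pw}, under two additional hypotheses on its cliques.

Here we treat the isomorphism problem for all schemes of type $P_q$. We work with $Q^-(5,q)$, the dual of $H(3,q^2)$. The terminology is recalled in Section \ref{sec_pre}.

\begin{maintheorem*}
Let $q\ge3$ be an integer.
\begin{itemize}
\item[\rm(a)] A scheme of type $P_q$ exists if and only if $q$ is a power of $2$.
\item[\rm(b)] Every scheme of type $P_q$ is the scheme of a relative hemisystem $\cH$ of a generalized quadrangle $\cS$ of order $(q,q^2)$ with respect to a doubly subtended subquadrangle $\cS'\cong Q(4,q)$. Every isomorphism between two such schemes extends uniquely to an isomorphism of the triples $(\cS,\cS',\cH)$.
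\item[\rm(c)] In {\rm(b)} we have $\cS\cong Q^-(5,q)$, unless $\PG(3,q)$ contains an ovoid which is neither an elliptic quadric nor a Tits ovoid. In particular, $\cS\cong Q^-(5,q)$ for $q\le64$.
\item[\rm(d)] All schemes of type $P_4$ are isomorphic to the Hollmann-Xiang scheme. For $q=2^h\ge8$ there are at least $\max\{2,\,2^{q-2}/(hq(q-1))\}$ isomorphism classes of schemes of type $P_q$.
\item[\rm(e)] For $q=2^h$, every flock of a quadratic cone of $\PG(3,q)$ gives $2^{q-1}$ relative hemisystems of $Q^-(5,q)$. Schemes obtained from inequivalent flocks are never isomorphic.
\end{itemize}
\end{maintheorem*}

The reconstruction in (b) starts as in \cite{ms2}. The new step is an inequality for third moments, suggested by the use of the Krein condition in \cite{cgs}, which makes both hypotheses of \cite{ms2} unnecessary (Corollary \ref{cor_4class}). In (e), the linear flock gives the family of \cite{c2}, whose isomorphism classes we determine exactly. To our knowledge the construction from non-linear flocks is new. It differs from that of \cite{bgr}, where $q$ is odd and the flock is used to change the quadrangle. Our coordinates also give a short proof of the theorem of \cite{ms1}.

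Two points remain open. We do not remove the proviso in (c) for $q\ge128$, although no ovoid of the kind mentioned there is known. Nor do we list all schemes of type $P_q$; by (e), such a list would have to account for all flocks in even characteristic.

Section \ref{sec_pre} collects the background. Section \ref{sec_rec} reconstructs the quadrangle, and Section \ref{sec_ov} studies its subtended ovoids. Section \ref{sec_fl} constructs and compares the hemisystems arising from flocks. The proof of the Main Theorem is completed in Section \ref{sec_main}.

\section{Preliminaries}\label{sec_pre}

We write $\1_Z$ for the characteristic vector of a set $Z$, $\1$ for the all-ones vector, $J$ for the all-ones matrix and $\circ$ for the entrywise product.

When $q=2^h$, $\Tr$ is the absolute trace of $\Fq$ and $\chi(t)=(-1)^{\Tr(t)}$. For $z\in\Fqt$ we put $\bar z=z^q$, $T(z)=z+\bar z$ and $N(z)=z\bar z$. A {\em form} is a quadratic form
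\[
F(u)=au_1^2+\beta u_1u_2+cu_2^2
\]
on $\Fq^2$; its coefficients are also written $a_F,\beta_F,c_F$. It is anisotropic if and only if $\beta\ne0$ and $\Tr(ac/\beta^2)=1$. There are $q(q-1)^2/2$ anisotropic forms, and $\GL(2,q)$ is transitive on them. The {\em ellipse} $\{u:F(u)=1\}$ of such a form has exactly one vector in each 1-dimensional subspace.

\subsection{The Hollmann-Xiang association schemes}

Let $q=2^h\ge4$. The vertices are the pairs $\{t,t^{q^2}\}$ with $t\in\mathbb F_{q^4}\setminus\Fqt$. For two distinct pairs, put
\begin{equation}\label{eq_rho}
\widehat\rho=\frac{(s+t)(s^{q^2}+t^{q^2})(s+t^{q^2})(s^{q^2}+t)}{(s+s^{q^2})^2(t+t^{q^2})^2}.
\end{equation}
They are in $R_1$ if $\widehat\rho\in\Fq$ and $\Tr(\widehat\rho)=0$, in $R_2$ if $\widehat\rho\in\Fq$ and $\Tr(\widehat\rho)=1$, and in $R_3$ otherwise. This is a scheme of type $P_q$ \cite{hx}.

\subsection{The Penttila-Williford association schemes}

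Our reference for generalized quadrangles is \cite{pt}. Let $\cS$ be a generalized quadrangle of order $(q,q^2)$ with a subquadrangle $\cS'$ of order $(q,q)$, and let $X$ be the set of points outside $\cS'$. A line not in $\cS'$ has one point in $\cS'$, and we call the set of its other $q$ points an {\em affine line}. The points of $\cS'$ collinear with $x\in X$ form the ovoid $\cO_x$ {\em subtended} by $x$. The subquadrangle is {\em doubly subtended} if for each $x\in X$ there is exactly one other point $x^\sigma\in X$ subtending $\cO_x$.

In this case, for $y\ne x,x^\sigma$, we have $|\cO_x\cap\cO_y|=1$ if $y$ is collinear with $x$ or $x^\sigma$, and $|\cO_x\cap\cO_y|=q+1$ otherwise \cite{b98}. Write $\sim$ for collinearity of distinct points. By \cite[Theorem 1]{pw}, the relations $y\sim x$, $y\sim x^\sigma$, $y=x^\sigma$ and the remaining one form a 4-class scheme on $X$. Call a function $f$ on $X$ {\em even} if $f(x^\sigma)=f(x)$ for all $x$, and {\em odd} if $f(x^\sigma)=-f(x)$ for all $x$. The relation $\sim$ has the simple eigenvalue
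\[
k=(q-1)(q^2+1).
\]
Its other eigenvalues are $q-1$ and $-(q-1)^2$ on even functions, and $q-1$ and $-(q^2+1)$ on odd functions.

A {\em relative hemisystem} is a set $\cH\subset X$ which has $q/2$ points on each affine line. We denote by $\fX(\cH)$ the set $\cH$ with the following relations on distinct points: $R_1$ is $x\sim y$, $R_2$ is $x\sim y^\sigma$, and $R_3$ consists of the remaining pairs.

We shall use three known results.

\begin{theorem}[\cite{cgs}]\label{th_cgs}
A strongly regular graph with parameters
\[
\big((q+1)(q^3+1),\ q(q^2+1),\ q-1,\ q^2+1\big)
\]
is the collinearity graph of a generalized quadrangle of order $(q,q^2)$.
\end{theorem}

\begin{theorem}[\cite{tp}, see also \cite{b02}]\label{th_tp}
If $q$ is even, $\cS'\cong Q(4,q)$ and all subtended ovoids are elliptic quadrics, then $\cS\cong Q^-(5,q)$.
\end{theorem}

A {\em flock} of a quadratic cone of $\PG(3,q)$ is a set of $q$ planes, not through the vertex, which partition the remaining points of the cone. It is {\em linear} if the planes share a line.

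\begin{theorem}[\cite{thas}]\label{th_thas}
For $q$ even, a flock whose planes share a point is linear.
\end{theorem}

\section{The reconstruction of the quadrangle}\label{sec_rec}

In this section $q\ge3$ is any integer. Let $A$ be the adjacency matrix of a strongly regular graph on a set $Y$ of size $q^2(q^2-1)/2$, with valency $k$ and further eigenvalues $q-1$ and $-(q-1)^2$. Let $S$ be a real symmetric matrix with $S\circ S=A$ and eigenvalues $q-1$ and $-(q^2+1)$. A scheme of type $P_q$ provides such matrices, namely $A=A_1+A_2$ and $S=A_1-A_2$.

On $X=Y\times\{\pm1\}$, let $(y,\epsilon)\sim(y',\epsilon')$ when $S_{yy'}=\epsilon\epsilon'$, and put $(y,\epsilon)^\sigma=(y,-\epsilon)$. Let $n=|X|=q^2(q^2-1)$. The adjacency matrix $C$ of this graph acts as $A$ on even functions and as $S$ on odd functions.

\begin{theorem}\label{th_rec}
There is a generalized quadrangle $\cS$ of order $(q,q^2)$ with a doubly subtended subquadrangle $\cS'$ such that $(X,\sim)$ is the collinearity graph on the points outside $\cS'$, and $\cO_x=\cO_{x^\sigma}$ for all $x\in X$.
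\end{theorem}

The eigenvalues give
\begin{align*}
A^2&=kI+(q^2+q-2)A+2q(q-1)(J-I-A),\\
S^2&=kI-(q^2-q+2)S.
\end{align*}
The vertices $(y,\epsilon)$ and $(y',\epsilon')$ have $\frac12(A^2+\epsilon\epsilon'S^2)_{yy'}$ common neighbours. So the number of common neighbours of distinct $x,y\in X$ is
\begin{equation}\label{eq_cn}
q-2\ \text{ if }y\sim x,\quad q^2\ \text{ if }y\sim x^\sigma,\quad 0\ \text{ if }y=x^\sigma,\quad q(q-1)\ \text{ otherwise.}
\end{equation}

Let $E$ be the orthogonal projection on the $-(q-1)^2$-eigenspace of $A$. Then
\begin{equation}\label{eq_E}
q(q-1)E=(q-1)I-A+\tfrac2{q+1}J.
\end{equation}
Put $G=(q-1)I-S$, with columns $G_x$. We have $G^2=q(q+1)G$ and $G\circ G=(q-1)^2I+A$. Hence
$\sum_{x,y}\|E(G_x\circ G_y)\|^2={\rm tr}\,E(G^2\circ G^2)=0$, that is,
\begin{equation}\label{eq_krein}
E(G_x\circ G_y)=0\qquad(x,y\in Y).
\end{equation}

The next two lemmas are essentially in \cite[Section 3]{ms2}, where the first is obtained by computer algebra. We give direct proofs.

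\begin{lemma}\label{lem_clique}
Each edge of $X$ lies in a unique maximal clique, which has size $q$.
\end{lemma}
\begin{proof}
Take a triangle. After conjugating $S$ by a diagonal $\pm1$ matrix, we may assume that it is $\{x,y,z\}\times\{1\}$. The vector $g=G_x\circ G_y$ has sum $(G^2)_{xy}=-q(q+1)$, so (\ref{eq_krein}) gives $Ag=(q-1)g-2q\1$. Since $g(x)=g(y)=1-q$ and $g(z)=1$, evaluating at $z$ yields
\[
\sum_wS_{xw}S_{yw}=q-3,
\]
where $w$ runs over the common $A$-neighbours of $x,y,z$. Add the three equations of this kind. A vertex $w$ contributes $3$ if $S_{xw}=S_{yw}=S_{zw}$, and $-1$ otherwise. So the triangle has at least $q-3$ common neighbours in $X$. It follows that the $q-2$ common neighbours of an edge are pairwise adjacent.
\end{proof}

Call these cliques {\em affine lines}. Each vertex is on $q^2+1$ of them, and their number is $M=n(q^2+1)/q$. A vertex off an affine line $\ell$ has at most one neighbour on $\ell$. Let $\Delta_\ell$ consist of $\ell$ and of the vertices with no neighbour on $\ell$. Let $\Pi$ be the orthogonal projection on the $-(q-1)^2$-eigenspace of $C$.

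\begin{lemma}\label{lem_delta}
The set $\Delta_\ell$ is $\sigma$-invariant, and $(q+1)\1_{\Delta_\ell}-\1=q(q^2-1)\Pi\1_\ell$.
\end{lemma}
\begin{proof}
Let $x\notin\ell$ be adjacent to $y\in\ell$. Then $x^\sigma\not\sim y$, and the $q^2$ common neighbours of $x^\sigma$ and $y$ lie on distinct affine lines through $y$. By (\ref{eq_cn}), none is on the affine line $xy$. So one is on $\ell$, and $x^\sigma\notin\Delta_\ell$. This proves the invariance.

By definition, $\1_{\Delta_\ell}=\1+((q-1)I-C)\1_\ell$. This vector has sum $n/(q+1)$, and it has no component in the $(q-1)$-eigenspace of $C$. Being even, it has none in the $-(q^2+1)$-eigenspace. The formula follows.
\end{proof}

\begin{proposition}\label{prop_key}
For all affine lines $\ell,\ell'$, the number $m=|\ell'\cap\Delta_\ell|$ is $0$, $1$ or $q$. It depends only on $\Delta_\ell$ and $\Delta_{\ell'}$, and it equals $q$ if and only if $\Delta_\ell=\Delta_{\ell'}$.
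\end{proposition}
\begin{proof}
Put $b_x=\sqrt{q(q^2-1)}\,\Pi\1_{\{x\}}$ and $a_\ell=\sum_{x\in\ell}b_x$. By (\ref{eq_E}), for fixed $x$ the product $\<b_x,b_y\>$ equals $(q^2+1)/2$ for two vertices $y$, equals $(1-q)/2$ for $2k$ vertices, and equals $1$ for the other $q(q-2)(q^2+1)$. By Lemma \ref{lem_delta}, $\varphi_\ell(x)=\<a_\ell,b_x\>$ is $q$ on $\Delta_\ell$ and $-1$ elsewhere. Therefore
\[
\sum_y\<b_x,b_y\>^3=q(q^4-1)=M,\qquad \sum_x\<a_\ell,b_x\>^3=nq(q-1).
\]
Put $w=\<a_\ell,a_{\ell'}\>=(q+1)m-q$. The Cauchy-Schwarz inequality for the tensors $\sum_\ell a_\ell^{\otimes3}$ and $\sum_xb_x^{\otimes3}$ gives
\[
\sum_{\ell,\ell'}w^3\ge\frac{(Mnq(q-1))^2}{nM}=Mnq^2(q-1)^2.
\]
For fixed $\ell$ we also have $\sum_{\ell'}w=0$ and
\[
\sum_{\ell'}w^2=\varphi_\ell^\top(C+(q^2+1)I)\varphi_\ell=2q\|\varphi_\ell\|^2=2q^2n.
\]
Consequently,
\begin{align*}
(q+1)^3\sum_{\ell,\ell'}m(m-1)(m-q)&=\sum_{\ell,\ell'}(w+q)(w-1)(w-q^2)\\
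&\ge Mnq^2\big((q-1)^2-2(q^2-q+1)+q^2+1\big)=0.
\end{align*}
As $m$ is an integer with $0\le m\le q$, no term on the left is positive. So all of them vanish. Finally, $a_\ell$ and $\Delta_\ell$ determine each other by Lemma \ref{lem_delta}, and $\|a_\ell\|^2=q^2$. Thus $m$ depends only on the two sets, and $m=q$ exactly when $a_\ell=a_{\ell'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_rec}]
Let $\cP$ be the set of the distinct sets $\Delta_\ell$. For $\Delta\in\cP$, Lemma \ref{lem_delta} gives
\begin{equation}\label{eq_CD}
|\Delta|=q^2(q-1),\qquad C\1_\Delta=q(q-1)\1-(q-1)^2\1_\Delta .
\end{equation}
So a vertex of $\Delta$ has $q-1$ neighbours in $\Delta$. By Proposition \ref{prop_key}, $\Delta$ contains exactly $q(q-1)$ affine lines, and they partition it. Hence $|\cP|=(q+1)(q^2+1)$, and the members of $\cP$ containing a vertex $x$ correspond to the $q^2+1$ affine lines on $x$. Two distinct members meet in $0$ or $q(q-1)$ vertices. So each meets $q^3$ others and is disjoint from $q(q+1)$.

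Extend the graph to $X\cup\cP$ by joining $x$ to $\Delta$ when $x\in\Delta$, and $\Delta$ to $\Delta'$ when $\Delta\cap\Delta'=\emptyset$. The new graph has $(q+1)(q^3+1)$ vertices and valency $q(q^2+1)$. We count common neighbours.

Let $x,y\in X$ be distinct. If $x\sim y$, only $\Delta_{xy}$ contains both, and the total is $q-1$. If $x\not\sim y$, each affine line $\ell$ on $x$ contributes exactly one common neighbour, either a point of $\ell$ or $\Delta_\ell$. The total is $q^2+1$.

Let $x\in X$ and $\Delta\in\cP$. If $x\in\Delta$, there are $q-1$ common neighbours, all in $X$. If $x\notin\Delta$, each $\ell$ on $x$ again contributes exactly one, because either $|\ell\cap\Delta|=1$ or $\Delta_\ell\cap\Delta=\emptyset$.

Let $\Delta\ne\Delta'$. By (\ref{eq_CD}),
\[
\sum_\ell|\ell\cap\Delta||\ell\cap\Delta'|=\1_{\Delta'}^\top(C+(q^2+1)I)\1_\Delta=q^3(q-1)^2+2q|\Delta\cap\Delta'|.
\]
The affine lines inside $\Delta$ or $\Delta'$ account for the last term. So exactly $q^2(q-1)$ other members of $\cP$ meet both sets. By inclusion-exclusion, the number of members disjoint from both is $q-1$ if $\Delta\cap\Delta'=\emptyset$, and $q+1$ otherwise. In the latter case there are also $q(q-1)$ common neighbours in $X$, for a total of $q^2+1$.

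Theorem \ref{th_cgs} now provides $\cS$. Its lines meeting $X$ are the sets $\ell\cup\{\Delta_\ell\}$. The other lines lie in $\cP$, with $q+1$ on each point of $\cP$, so they form a subquadrangle $\cS'$ of order $(q,q)$. By (\ref{eq_cn}), distinct $x,y\in X$ have $q^2+1$ common neighbours in $\cP$ if and only if $y=x^\sigma$.
\end{proof}

\begin{corollary}\label{cor_4class}
For every integer $q\ge3$, a scheme with the parameters of the Penttila-Williford 4-class scheme arises from a generalized quadrangle of order $(q,q^2)$ with a doubly subtended subquadrangle.
\end{corollary}
\begin{proof}
The non-trivial relation of valency $1$ is an involution $\sigma$. Choose a transversal $Y$ of its orbits. The relation playing the role of $\sim$ acts on even and on odd functions by matrices $A$ and $S$ as above, and Theorem \ref{th_rec} applies.
\end{proof}

\begin{proposition}\label{prop_corr}
The schemes of type $P_q$ are exactly the structures $\fX(\cH)$, where $\cH$ is a relative hemisystem of a quadrangle $\cS$ of order $(q,q^2)$ with respect to a doubly subtended $\cS'$. Each isomorphism of such schemes extends uniquely to an isomorphism of the triples $(\cS,\cS',\cH)$.
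\end{proposition}
\begin{proof}
For a real function $f$ on $X$,
\begin{equation}\label{eq_sum}
f^\top(C+(q^2+1)I)f=\sum_\ell\Big(\sum_{x\in\ell}f(x)\Big)^2 .
\end{equation}
So $\cH$ is a relative hemisystem if and only if $f=2\1_\cH-\1$ satisfies $Cf=-(q^2+1)f$. A scheme of type $P_q$ has $S\1=-(q^2+1)\1$. Hence $Y\times\{1\}$ is a relative hemisystem in the quadrangle of Theorem \ref{th_rec}, and it carries the given scheme.

The converse is due to \cite{pw} for the classical quadrangle. In general, let $\cH$ be a relative hemisystem. Then $f$ is odd, so we may take $Y=\cH$, $A=A_1+A_2$ and $S=A_1-A_2$, and we get $G\1=q(q+1)\1$. Summing (\ref{eq_krein}) over $y$ gives $EG=0$. Thus $\mathbb R^Y$ is the orthogonal sum of $\<\1\>$, ${\rm Im}\,E$, ${\rm Im}\,G\cap\1^\perp$ and a fourth space. On these spaces $(A,S)$ acts as
\[
(k,-q^2-1),\quad(-(q-1)^2,q-1),\quad(q-1,-q^2-1),\quad(q-1,q-1).
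\]
The independent matrices $I,A_1,A_2,A_3$ therefore span the algebra of all matrices which are scalar on each of the four spaces. Their eigenvalues form $P_q$.

Since $q$ is even, the valencies are distinct, and an isomorphism of schemes preserves each $R_i$. It therefore extends uniquely to an isomorphism of the graphs $(X,\sim)$ commuting with $\sigma$. Any isomorphism of triples commutes with $\sigma$ as well. Now $(X,\sim)$ determines $(\cS,\cS')$ canonically. Indeed, the affine lines are the maximal cliques. The point of $\cS'$ which completes $\ell$ has $\Delta_\ell$ as its set of neighbours in $X$. Two distinct points of $\cS'$ have $0$ or $q(q-1)$ common neighbours in $X$, according as they are collinear or not. This proves the last assertion.
\end{proof}

\section{The subtended ovoids}\label{sec_ov}

In this section $q\ge4$ is even and $\cS'$ is doubly subtended in $\cS$. The first lemma is known; see \cite[Remark 7.1]{tt}.

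\begin{lemma}\label{lem_W}
The number $q$ is a power of $2$, and $\cS'\cong W(3,q)\cong Q(4,q)$.
\end{lemma}
\begin{proof}
Three pairwise non-collinear points of $\cS'$ have $q+1$ common neighbours in $\cS$ \cite[1.2.4]{pt}. Those in $X$ are paired by $\sigma$, so at least one is in $\cS'$. Hence all points of $\cS'$ are regular \cite[1.3.6]{pt}, and $\cS'\cong W(3,q)$ \cite[5.2.1]{pt}. For $q$ even, $W(3,q)\cong Q(4,q)$.
\end{proof}

As $q$ is even, the ovoids of $W(3,q)$ are ovoids of $\PG(3,q)$. Quadrangles containing $W(3,q)$ were studied by Brown \cite{b95}. In the doubly subtended case we prove the following.

\begin{theorem}\label{th_tits}
If each subtended ovoid is an elliptic quadric or a Tits ovoid, then $\cS\cong Q^-(5,q)$.
\end{theorem}
\begin{proof}
An elliptic quadric and a Tits ovoid of $W(3,q)$ meet in $q+1\pm\sqrt{2q}$ points \cite{bs}, so the two kinds cannot both be subtended. By Theorem \ref{th_tp}, it suffices to exclude that all subtended ovoids are Tits ovoids. Suppose that they are. Then $q=2^h\ge8$ with $h$ odd. Put $\theta=\sqrt{2q}$. On $\Fq$ we have $t^{\theta^2}=t^2$, and $t\mapsto t^{\theta-1}$ is the inverse of $t\mapsto t^{\theta+1}$.

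\medskip\noindent{\em Step 1: an orthogonality relation.}
Fix $p=\<(0,0,0,1)\>$ in $W(3,q)$. The points not collinear with $p$ are the $\<(1,u_1,u_2,z)\>$, and we choose the coordinates so that two of them are collinear when $z+z'=u_1u_2'+u_2u_1'$. The stabilizer of $p$ in $\PSp(4,q)$ is $U\rtimes\GL(2,q)$. Here $U$ is the group of translations in the coordinates $(u_1,u_2,z+u_1u_2)$, and $D\in\GL(2,q)$ acts by $(u,z)\mapsto(Du,z\det D)$. The $q^3$ functions $\chi(\beta_Fz+F(u))$, with $F$ a form, are the additive characters in these coordinates. For an ovoid $\cO$ on $p$, put
\[
\widehat\cO(F)=\sum_{(u,z)\in\cO\setminus\{p\}}\chi(\beta_Fz+F(u)).
\]
By Parseval's identity,
\begin{equation}\label{eq_pars}
|\cO\cap\cO'|=q+1+q^{-3}\sum_{F\ne0}\widehat\cO(F)\widehat{\cO'}(F).
\end{equation}
The number of subtended ovoids through two or three given pairwise non-collinear points is half the number of their common neighbours in $X$. The number of their common neighbours in $\cS$ is $q^2+1$ or $q+1$, respectively. So the former number is invariant under ${\rm Aut}\,\cS'$. Summing over the subtended ovoids on $p$, invariance under $U$ gives
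\begin{equation}\label{eq_orth}
\sum_\cO\widehat\cO(F)\widehat\cO(F')=0\qquad(F\ne F').
\end{equation}
Invariance under $\GL(2,q)$ shows that $\sum_\cO\widehat\cO(F)^2$ is the same for all anisotropic $F$.

\medskip\noindent{\em Step 2: the transform of a Tits ovoid.}
The Tits ovoids of $W(3,q)$ on $p$ form one orbit of the stabilizer of $p$, of size $q^2(q^2-1)$. Call the $U$-orbits on them {\em classes}. One class consists of the $q^2$ ovoids
\[
\cO_{s,t}:\quad z=u_1u_2+(u_1+s)^{\theta+2}+u_2^\theta+t\qquad(s,t\in\Fq),
\]
so there are $q^2-1$ classes. We have
\begin{equation}\label{eq_hat}
\widehat\cO_{s,t}(F)=\chi(\beta t+as^2)\sum_{u_1}\chi(\beta u_1^{\theta+2}+au_1^2)\sum_{u_2}\chi(\beta u_2^\theta+cu_2^2).
\end{equation}
The last sum is $q$ if $c=\beta^\theta$, and $0$ otherwise. For $\beta\ne0$, the $\mathbb F_2$-quadratic form $\Tr(\beta u_1^{\theta+2}+au_1^2)$ has a polar form with radical $\{0,r\}$, where $r^2=\beta^{\theta-2}$. Its value at $r$ is $1+\Tr(a\beta^{\theta-2})$. So the first sum is $\pm\sqrt{2q}$ if $\Tr(a\beta^{\theta-2})=1$, and $0$ otherwise.

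For a non-zero $w\in\Fq^2$, let $K_w$ be the set of the $q(q-1)/2$ anisotropic forms with $F(w)=\beta_F^\theta$. We have shown that, for $F\ne0$ and $w=(0,1)$, the value $\widehat\cO_{s,t}(F)$ is $\pm q\sqrt{2q}$ if $F\in K_w$, and $0$ otherwise. Applying $D$ to the ovoid replaces $w$ by $(\det D)^{-\theta/2}Dw$, and $D\mapsto(\det D)^{-\theta/2}D$ is an automorphism of $\GL(2,q)$. So the classes are labelled by the non-zero vectors $w$, and any two independent labels can be moved to $(0,1)$ and $(1,0)$.

Distinct proportional vectors have disjoint sets $K_w$. Let $w=(0,1)$ and $w'=(x,y)$ with $x\ne0$. For $\beta\in\Fq$, let $F_\beta$ be the unique form with middle coefficient $\beta$ and $F_\beta(w)=F_\beta(w')=\beta^\theta$. It has $c=\beta^\theta$ and $a=\beta y/x+\beta^\theta(1+y)^2/x^2$. Hence $F_\beta$ is additive in $\beta$, and
\begin{equation}\label{eq_KK}
K_w\cap K_{w'}=\{F_\beta:\beta\in\Lambda_x\},\qquad\Lambda_x=\{\beta:\Tr(\beta^{\theta-1}/x)=1\}.
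\end{equation}
This set has size $q/2$.

\medskip\noindent{\em Step 3: the classes which occur.}
The subtended ovoids on $p$ fall into $q(q-1)/2$ {\em rosettes} $\{\cO_x:x\in\ell\}$ of size $q$, where $\ell\cup\{p\}$ is a line. Two of them meet in $1$ or $q+1$ points, according as they lie in the same rosette or not.

Two distinct ovoids $\cO_{s,t}$ meet in $1$ or $2q+1$ points, because for $d\ne0$ the additive map $u_1\mapsto d^2u_1^\theta+d^\theta u_1^2$ has a kernel of size $2$. So subtended ovoids of one class lie in one rosette.

Conversely, ovoids of different classes never meet in $p$ alone. For proportional labels this is clear from (\ref{eq_pars}). Otherwise, take the labels $(0,1)$ and $(1,0)$. The swap $u_1\leftrightarrow u_2$ interchanges these classes and fixes each $F_\beta$. By (\ref{eq_pars}) and (\ref{eq_hat}), the intersection then has size $q+1+2\sum_{\beta\in\Lambda_1}\chi(\kappa\beta)$ for some $\kappa\in\Fq$. Size $1$ would force $\Tr(\kappa\beta)=\Tr(\beta^{\theta-1})$ for all $\beta$, that is, $\Tr(\kappa t^{\theta+1})=\Tr(t)$ for all $t$. This is impossible, since modulo $t^q-t$ all exponents on the left have binary weight $2$.

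Thus the set $W$ of labels of subtended ovoids has size $q(q-1)/2$, and each label in $W$ occurs $q$ times. By Step 1, all anisotropic forms lie in equally many sets $K_w$ with $w\in W$. Double counting shows that this number is $q/2$. Summing over the forms in $K_w$, for a fixed $w\in W$, gives
\[
\frac{q(q-1)}2+\frac q2\,|W\setminus\<w\>|=\frac q2\cdot\frac{q(q-1)}2 .
\]
Hence $|W\cap\<w\>|=q-1$. So $W$ meets exactly $q/2$ subspaces of dimension $1$.

\medskip\noindent{\em Step 4: the contradiction.}
We may assume $w=(0,1)\in W$. Let $Z$ be the set of the $q$ pairs $(s,t)$ with $\cO_{s,t}$ subtended, and put $\Omega(\beta,a)=\sum_{(s,t)\in Z}\chi(\beta t+as^2)$. For $F,F'\in K_w$, the class $w$ contributes $\pm2q^3\,\Omega(\beta_F+\beta_{F'},a_F+a_{F'})$ to (\ref{eq_orth}).

Two distinct forms in $K_w$ with the same $\beta$ lie together in no other $K_{w'}$. So $\Omega(0,a)=0$ for some $a$, and $Z$ is not of the shape $\{s\}\times\Fq$. By Fourier inversion, $\Omega(\beta_0,a_0)\ne0$ for some $\beta_0\ne0$ and some $a_0$. Consider the vectors $w'=(x,y)$ with $x\ne0$ and
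\[
a_0x^2+\beta_0xy+\beta_0^\theta y^2=\beta_0^\theta .
\]
There are at least $q-2$ of them, they are pairwise independent, and each value of $x$ occurs at most twice.

We claim that $\Lambda_x$ meets $\Lambda_x+\beta_0$ for all but at most one $x\ne0$. If they are disjoint, then $\Tr(d/x)=1$ for every value $d$ of $\beta^{\theta-1}+(\beta+\beta_0)^{\theta-1}$. There are at least $q/2$ such values, since $t^{\theta+1}+(t+d)^{\theta+1}=\beta_0$ has at most two solutions $t$. So this condition determines $x$, as claimed.

Hence, for at least $q-4$ of the vectors $w'$, (\ref{eq_KK}) gives two forms $F=F_\beta$ and $F'=F_{\beta+\beta_0}$ in $K_w\cap K_{w'}$. Their sum $F_{\beta_0}$ has first coefficient $a_0$, so the class $w$ makes a non-zero contribution to (\ref{eq_orth}). The form $F/\beta^\theta+F'/(\beta+\beta_0)^\theta$ has a non-zero middle coefficient, so it vanishes only on $\<w\>$ and $\<w'\>$. Thus no class other than $w$ and $w'$ contributes, and $w'\in W$. It follows that $W$ meets at least $q-3>q/2$ subspaces of dimension $1$, against Step 3.
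\end{proof}

\section{The explicit construction of relative hemisystems from flocks}\label{sec_fl}

Let $q=2^h\ge4$. Fix $\delta\in\Fq$ with $\Tr(\delta)=1$, and $\omega\in\Fqt$ with $\omega^2+\omega=\delta$, so that $\bar\omega=\omega+1$. Let $\cS=Q^-(5,q)$ be the quadric
\[
\delta x_0^2+x_0y+y^2+u\cdot v=0\qquad(x_0,y\in\Fq,\ u,v\in\Fq^2),
\]
and let $\cS'$ be its section by $x_0=0$. Setting $x_0=1$, we get
\[
X=\{(y,u,v):y^2+y+\delta=u\cdot v\},\qquad(y,u,v)^\sigma=(y+1,u,v).
\]
Two points of $X$ are collinear when $y+y'=u\cdot v'+u'\cdot v$. Note that $u\ne0$ on $X$. Let $L$ be the line $x_0=y=0$, $u=0$ of $\cS'$.

On $\Fqt$, consider the additive map $\psi(z)=\sum_{i=0}^{h-1}z^{2^i}$. It agrees with $\Tr$ on $\Fq$, and $\psi(z)^2+\psi(z)=\psi(z^2+z)=T(z)$.

For an anisotropic form $F$, choose an $\Fq$-linear bijection $\iota:\Fq^2\to\Fqt$ with $F(u)=N(\iota u)$. Put $v^\vee=(v_2,v_1)$ and $\iota^*v=\overline{\iota(v^\vee)}/\beta_F$. Then $T(\iota u\,\iota^*v)=u\cdot v$. We call $(y,\iota u,\iota^*v)$ {\em field coordinates}. On $X$, define
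\[
e_F=y+\omega+\psi(\iota u\,\iota^*v),\qquad
g_F=\begin{cases}(-1)^{e_F}&\text{if }F(u)=1,\\0&\text{otherwise.}\end{cases}
\]
Here $e_F^2+e_F=0$, so $e_F$ takes values in $\mathbb F_2$. Another choice of $\iota$ at most conjugates $\iota u\,\iota^*v$, and this changes only the sign of $g_F$. The collineations $(y,u,v)\mapsto(y,Du,D^{-\top}v)$, with $D\in\GL(2,q)$, permute the functions $\pm g_F$.

For $s\in\Fq$ and $r\in\Fq^2$ we also have the collineations
\begin{align*}
\zeta_s&:(y,u,v)\mapsto(y,\,u,\,v+su^\vee),\\
\tau_r&:(y,u,v)\mapsto(y+r\cdot u,\,u,\,v+(r\cdot u+1)r).
\end{align*}
The first adds $sF(u)/\beta_F$ to $\iota u\,\iota^*v$. The second adds $\rho^2+\rho+N(\rho)$, where $\rho=\iota u\,\iota^*r$. Therefore
\begin{equation}\label{eq_act}
\begin{aligned}
e_F(\zeta_sx)&=e_F(x)+\Tr\big(sF(u)/\beta_F\big),\\
e_F(\tau_rx)&=e_F(x)+\Tr\big(F(u)F(r^\vee)/\beta_F^2\big).
\end{aligned}
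\end{equation}

\begin{lemma}\label{lem_g}
The function $g_F$ has sum zero on each affine line.
\end{lemma}
\begin{proof}
An affine line whose point at infinity is on $L$ is an orbit of the group $\{\zeta_s\}$, and (\ref{eq_act}) applies. On any other affine line, $u$ runs through a line of $\Fq^2$ missing $0$. Such a line meets the ellipse of $F$ in $0$ or $2$ points.

So take, in field coordinates, collinear points $(y,u,v)$ and $(y',u',v')$ with $u\ne u'$ and $N(u)=N(u')=1$. Put
\[
s=y+y',\qquad\kappa=u'/u,\qquad d=uv+\overline{u'v'}.
\]
Then $N(\kappa)=1$ and $\kappa\notin\Fq$. The equation of $X$ gives $T(d)=s^2+s$, and collinearity gives $T(\kappa d)=s$. These two equations determine $d$. For $\rho=s/(1+\kappa)$ we have $T(\rho)=T(\kappa\rho)=s$ and $\kappa\rho^2=s^2/T(\kappa)\in\Fq$. Hence $d=\rho^2+\rho$ and $\psi(d)=s$. Since $\psi(u'v')\in\omega+\Fq$, conjugation adds $1$ to it. So the two values of $e_F$ have sum $s+\psi(d)+1=1$.
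\end{proof}

Write the quadratic cone as $\{\<(u_1^2,u_1u_2,u_2^2,z)\>\}$. The planes missing the vertex have equations $z=F(u)$, with $F$ a form. Given a flock, we may choose coordinates so that it contains the plane $z=0$. Its other planes then give a set $\cF$ of $q-1$ anisotropic forms with anisotropic pairwise sums, and we call $\cF$ a flock too. The ellipses of these forms are pairwise disjoint, so they partition $\Fq^2\setminus\{0\}$. (A link between partial flocks and disjoint conics also appears in \cite{ht}.) Lemma \ref{lem_g} now gives the construction.

\begin{theorem}\label{th_flock}
Let $\cF$ be a flock. For each of the $2^{q-1}$ choices of signs, $f=\sum_{F\in\cF}\pm g_F$ takes only the values $\pm1$, and $f^{-1}(1)$ is a relative hemisystem.
\end{theorem}

A linear flock consists of the non-zero multiples of one anisotropic form $F$, which we may fix once and for all. Its hemisystems are the sets
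\[
\cH_\varepsilon=\{x\in X:e_F(x)=\varepsilon(F(u))\},\qquad\varepsilon:\Fq^*\to\mathbb F_2 .
\]

\begin{proposition}\label{prop_hx}
The scheme $\fX(\cH_0)$ is isomorphic to the Hollmann-Xiang scheme.
\end{proposition}
\begin{proof}
In field coordinates, $\cH_0$ consists of the points $(\omega+\psi(uv),u,v)$ with $\Tr(T(uv))=1$. They correspond to the irreducible polynomials $uZ^2+Z+v$ over $\Fqt$, and so to their pairs of roots $\{t,t^{q^2}\}$. Since $u=1/(t+t^{q^2})$, the quantity (\ref{eq_rho}) is the resultant of two such polynomials. Thus
\[
\widehat\rho=b^2+b+uv+u'v',\qquad b=uv'+u'v.
\]
Hence $\psi(\widehat\rho)=T(b)+y+y'$. This is $0$ exactly when $x\sim x'$, and $1$ exactly when $x^\sigma\sim x'$. As $\psi$ has degree $q/2$, the solutions of $\psi(z)=i$, for $i\in\mathbb F_2$, are precisely the elements of $\Fq$ of trace $i$.
\end{proof}

\begin{remark}
{\em The group $\PGL(2,q^2)$ acts on $\fX(\cH_0)$, hence on $\cS$, and $\cH_0$ is the hemisystem of \cite{pw}; so Proposition \ref{prop_hx} is the theorem of \cite{ms1} in other coordinates. The level sets of $F(u)$ on $\cH_0$ are the orbits of a subgroup of order $q^2(q+1)$. Hence the sets $\cH_\varepsilon$ are those constructed in \cite{c2}.}
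\end{remark}

To compare our hemisystems we use the following invariant. Call a point $\<p\>$ of $\cS'$ {\em flat} for $\cH$ if, on each affine line $\{x+tp:t\in\Fq\}$, the $\mathbb F_2$-valued characteristic function of $\cH$ is an $\mathbb F_2$-affine function of $t$. Automorphisms of $(\cS,\cS')$ are induced by semilinear maps, so they preserve flatness. Call $\varepsilon$ {\em affine} if it extends to an $\mathbb F_2$-affine function on $\Fq$.

\begin{lemma}\label{lem_flat}
Let $\cH$ arise from a flock $\cF$. If $\cF$ is linear and $\varepsilon$ is affine, all points of $\cS'$ are flat. Otherwise the flat points are exactly those of $L$.
\end{lemma}
\begin{proof}
The points of $L$ are flat by (\ref{eq_act}). Along any affine line, $\iota u\,\iota^*v$ is a polynomial of degree at most $2$ in $t$, so $e_F$ is $\mathbb F_2$-affine. So is $F(u)$, and the first assertion follows.

Suppose that a point $p\notin L$ is flat. Its $u$-component is non-zero, and we may assume that it is $(1,0)$. Each line $u_2=\text{const}\ne0$ of $\Fq^2$ is the image of an affine line with direction $p$. Indeed, for $u_2\ne0$, the conditions $x\in X$ and $x\perp p$ are independent linear equations in $v$.

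For $r=(0,t)$, the collineation $\tau_r$ fixes $p$. So $p$ is flat for $\tau_r(\cH)$ too. Add the two characteristic functions, use (\ref{eq_act}), and let $t$ vary. We find that the map
\[
u\mapsto a_F/\beta_F^2,\qquad\text{where }F\in\cF\text{ and }F(u)=1,
\]
is $\mathbb F_2$-affine on each line $u_2=\text{const}\ne0$.

Distinct $F,F'\in\cF$ have distinct values of $a/\beta^2$. For if both values were $\lambda$, the value for $F+F'$ would be $\lambda$ as well. Anisotropy would then give $\Tr(\lambda c_F)=\Tr(\lambda c_{F'})=\Tr(\lambda(c_F+c_{F'}))=1$, which is absurd.

So the fibres of our affine map are the $q/2$ pairs in which the line meets the ellipses. These fibres are cosets of one subgroup, and the two points on the ellipse of $F$ differ by $(\beta_Fu_2/a_F,0)$. Thus $a_F/\beta_F$ is the same for the $q/2$ forms concerned. Any two subsets of $\cF$ of size $q/2$ intersect, and each ellipse meets one of our lines. Hence $a_F/\beta_F$ is a constant $\mu$ on $\cF$. All planes of the flock then contain $\<(1,\mu,0,0)\>$, and $\cF$ is linear by Theorem \ref{th_thas}.

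Now $\varepsilon(F(u))$ is $\mathbb F_2$-affine on each line $u_2=\text{const}\ne0$. The form $F$ maps this line $\mathbb F_2$-affinely onto $\{t:\Tr(a_Ft/(\beta_Fu_2)^2)=1\}$. So $\varepsilon$ is affine on every affine $\mathbb F_2$-hyperplane of $\Fq$ missing $0$. For $\mathbb F_2$-independent $r,s,t\in\Fq$, the set $\{s,r+s,t,r+t\}$ lies in such a hyperplane. Hence $\varepsilon(r)+\varepsilon(s)+\varepsilon(r+s)$ is the same for any two 2-dimensional $\mathbb F_2$-subspaces $\<r,s\>$ which meet non-trivially, and so for all of them. Taking this value as $\varepsilon(0)$ makes $\varepsilon$ affine.
\end{proof}

\begin{theorem}\label{th_iso}
{\rm(i)} If hemisystems arising from two flocks have isomorphic schemes, then the flocks are equivalent under a collineation of the cone.

{\rm(ii)} We have $\fX(\cH_\varepsilon)\cong\fX(\cH_{\varepsilon'})$ if and only if $t\mapsto\varepsilon(t)+\varepsilon'(\lambda t^{2^i})$ is affine for some $\lambda\in\Fq^*$ and $0\le i<h$.
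\end{theorem}
\begin{proof}
By Proposition \ref{prop_corr}, an isomorphism is induced by an automorphism $\gamma$ of $(\cS,\cS')$. If all points are flat, then both flocks are linear and both functions are affine, so the stated conditions hold.

Otherwise $\gamma$ fixes $L$, by Lemma \ref{lem_flat}. It then fixes $L^\perp=\{u=0\}$, and so it induces a semilinear bijection of the vectors $u$. Each $\zeta_s$ fixes all lines meeting $L$. At most $q$ automorphisms do so \cite[8.1]{pt}, and hence $\gamma$ normalizes $\{\zeta_s\}$. Let $f$ be as in Theorem \ref{th_flock}. By (\ref{eq_act}), $f(\zeta_sx)f(x)=\chi(s/\beta_F)$ when $F\in\cF$ and $F(u)=1$. The coefficients $\beta_F$, for $F\in\cF$, are distinct. So $f$ and the group $\{\zeta_s\}$ determine the partition into ellipses, and $\gamma$ maps one partition to the other. An ellipse determines its form, and (i) follows.

In the linear case we get $F(\gamma u)=\lambda F(u)^{2^i}$ for some $\lambda$ and $i$. Then
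\[
\varepsilon(F(u))+\varepsilon'(\lambda F(u)^{2^i})=e_F(x)+e_F(\gamma x).
\]
The right side is $\mathbb F_2$-affine on all affine lines. The last paragraph of the proof of Lemma \ref{lem_flat} gives the condition in (ii).

Conversely, by (\ref{eq_act}), $\sigma$ and the maps $\zeta_s$ add an arbitrary affine function to $\varepsilon$. In field coordinates, the automorphisms
\[
(y,u,v)\mapsto(y,\lambda^{1/2}u,\lambda^{-1/2}v),\qquad(y,u,v)\mapsto(y^2+\delta,u^2,v^2)
\]
preserve $e_F$. They replace $N(u)$ by $\lambda N(u)$ and by $N(u)^2$, respectively.
\end{proof}

\section{The proof of the Main Theorem}\label{sec_main}

A scheme of type $P_q$ comes from a relative hemisystem by Proposition \ref{prop_corr}, so $q$ is even. Parts (a) and (b) now follow from that proposition, Lemma \ref{lem_W} and the existence of the Hollmann-Xiang schemes. Part (c) follows from Theorem \ref{th_tits}, because for $q\le64$ every ovoid of $\PG(3,q)$ is an elliptic quadric or a Tits ovoid; see \cite{opr,pen} and the references there. Part (e) is Theorem \ref{th_flock} together with Theorem \ref{th_iso}(i).

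We turn to (d). There are $2^{q-1}$ functions $\varepsilon$, and $2q$ of them are affine. By Theorem \ref{th_iso}(ii), at most $2q\cdot h(q-1)$ functions give the same scheme. For $q\ge8$ some $\varepsilon$ is not affine, and then $\fX(\cH_\varepsilon)\not\cong\fX(\cH_0)$. This proves the lower bound.

Finally, let $q=4$. By (c), $\cS=Q^-(5,4)$, and its subquadrangles of order $(4,4)$ are the non-singular hyperplane sections. So we are in the setting of Section \ref{sec_fl}. The relative hemisystems were classified by computer in \cite{bls}; here is a direct argument.

Let $X_u$ be the set of the $16$ points of $X$ with a given coordinate $u$. The maps $\tau_r$ preserve $X_u$. By (\ref{eq_act}), $g_F$ is an eigenfunction of $\tau_r$ with eigenvalue $\chi(F(r^\vee)/\beta_F^2)$, and these eigenvalues determine $F$. So the six functions $g_F$ with $F(u)=1$ are orthogonal on $X_u$, and all $18$ functions $g_F$ are orthogonal on $X$. By (\ref{eq_sum}), the functions with sum zero on all affine lines form the $-17$-eigenspace of $C$. It has dimension $18$, since $S$ has order $120$, trace $0$ and eigenvalues $3$ and $-17$. Thus, for a relative hemisystem $\cH$,
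\begin{equation}\label{eq_exp}
f=2\1_\cH-\1=\sum_F\alpha_Fg_F,\qquad\sum_{F(u)=1}\alpha_F^2=1\quad\text{for all }u\ne0.
\end{equation}

Fix a point $\<p\>$ of $\cS'$. On each affine line with direction $p$, the balanced function $f$ has a unique period $tp$ with $t\in\mathbb F_4^*$. As $f$ is odd, $\ell$ and $\ell^\sigma$ have the same period. There are six pairs $\{\ell,\ell^\sigma\}$ with direction $p$, so two of them have the same period. Take points $x,x'$ on lines from these two pairs.

The lines of $\cS'$ on $\<p\>$ form a conic in the plane $(p^\perp\cap\{x_0=0\})/\<p\>$. The subspace $(x+x')^\perp$ contains a line through the nucleus of this conic, and hence a point of the conic. So some line of $\cS'$ on $\<p\>$ is perpendicular to $x+x'$. By transitivity we may take it to be $L$. Then $x$ and $x'$ have the same coordinate $u$, and our four affine lines make up $X_u$.

On $X_u$ there are $3\cdot2\cdot2=12$ odd $\pm1$-valued functions which are balanced on these four lines and have a common period on them. By (\ref{eq_act}), the twelve functions $\pm g_F$ with $F(u)=1$ are of this kind. So $f=\pm g_F$ on $X_u$ for some $F$, and $\alpha_F=\pm1$.

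Let $F'\ne F$ with $\alpha_{F'}\ne0$. By (\ref{eq_exp}), $F'$ takes neither of the values $0$ and $1$ on the ellipse of $F$. Write $F'=\lambda F+\eta^2$, with $\eta$ linear. Then $\eta$ takes at most two values on five points, no three of which are collinear. Hence $\eta=0$. So $\cH$ arises from a linear flock, and we may assume $\cH=\cH_\varepsilon$. Every function $\mathbb F_4^*\to\mathbb F_2$ is affine. By Theorem \ref{th_iso}(ii) and Proposition \ref{prop_hx}, $\fX(\cH)$ is isomorphic to the Hollmann-Xiang scheme. \qed

\end{document}
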